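\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rd}{\mathbb{R}^d_{\theta}}
\newcommand{\lt}{\lambda_{\theta}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Bs}{B^s_{p,q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the nonlinear estimates]{A short proof of the nonlinear estimates on quantum Besov spaces}
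\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Hong proved that superposition operators with non-smooth symbols are bounded on the quantum Besov spaces $\Bs(\rd)$, $s>d/p$. We give a short proof of their theorem in its full range. It rests on a recursive inequality for the high-frequency part of $f(u)$, taken uniformly over all bounded band-limited symbols $f$. It needs no higher-order operator integrals, no chain rule and no nonlinear interpolation. As a byproduct, for $s\ge1$ the classical condition $F\in C^\alpha$, $\alpha>s$, is shown to suffice on $\Bs(\rd)\cap L_\infty(\rd)$ for all $1\le p,q\le\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum Euclidean space $\rd$ is obtained from $\bR^d$ by twisting the product with a real antisymmetric matrix $\theta$. Translations and Fourier multipliers survive this deformation, so the linear theory of Besov spaces changes little. Nonlinear estimates are harder, because $F(u)$ is now defined by the spectral theorem and $u$ does not commute with its translates.

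\subsection{Background}

\subsubsection{Nonlinear equations on quantum Euclidean spaces}
McDonald \cite{Mc} developed a paradifferential calculus on $\rd$ and applied it to equations such as $\partial_tu=\Delta u+F(u)$ with $F\in C^\infty(\bR)$; see also \cite{MRST} for Fujita exponents. To solve such an equation by iteration in $\Bs(\rd)$, one has to bound $\|F(u)\|_{\Bs}$ in terms of $\|u\|_{\Bs}$. The question is how much regularity of the symbol $F$ this requires.

\subsubsection{Nonlinear superposition operators}
For $\theta=0$, smooth symbols were treated by Peetre \cite{Peetre} and Meyer \cite{Meyer}, and H\"older symbols of order greater than $s$ by Runst \cite{Runst}. We refer to \cite{RS} for this theory.

For operators, even the Lipschitz estimate $\|F(u)-F(v)\|_p\lesssim\|u-v\|_p$ is not obvious. It holds for all $p$ when $F$ lies in Peller's class $\tilde B^1_{\infty,1}(\bR)$ \cite{Pe85,Pe90}. Potapov and Sukochev \cite{PS} proved it for every Lipschitz $F$ when $1<p<\infty$.

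Chen and Hong \cite[Theorem 1.3]{CH} obtained the boundedness estimate on $\Bs(\rd)$, $s>d/p$, for symbols with $[s]+1$ derivatives. Their proof, the only one known to us, starts from a characterization of $\Bs(\rd)$ by differences (see also \cite{DHLL}). It expands the derivatives of $F(u)$ into multiple operator integrals by a quantum chain rule, and bounds these by the theorem of Potapov, Skripka and Sukochev \cite{PSS}, with exponents fitted to the Sobolev embeddings. Integer values of $s$ then require a local Lipschitz estimate in Besov norm and Tartar's nonlinear interpolation \cite{Tartar}. The proof given here uses none of these steps.

\subsection{Main results}
Let $C_b^n(\bR)$ be the space of $C^n$ functions which are bounded together with their first $n$ derivatives. The Besov space $B^r_{\infty,1}(\bR)$ and the modified Besov space $\tilde B^n_{\infty,1}(\bR)$ are recalled in Section \ref{s3}. If $X$ is a space of functions on $\bR$, put
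\[
\|F\|_X^{M,\loc}:=\inf\{\|G\|_X:\ G\in X,\ G=F\text{ on }[-M,M]\},
\]
and write $F\in_{\loc}X$ if this is finite for every $M$. The local norm in \cite{CH} is the norm of one particular $G$, so our estimates also hold with that norm.

The first result contains the theorem of Chen and Hong.

\begin{theorem}\label{thm:CH}
Let $1\le p,q\le\infty$, $s>0$ and $m=[s]+1$. Suppose that $F(0)=0$ and that we are in one of the following cases:
\begin{enumerate}
\item[\rm(A)] $F\in C^m(\bR)$, $X=C_b^m(\bR)$, and either $1<p<\infty$ or $s\ge1$;
\item[\rm(B)] $F\in_{\loc}X$, where $X=\tilde B^1_{\infty,1}(\bR)\cap\tilde B^m_{\infty,1}(\bR)$.
\end{enumerate}
Then every self-adjoint $u\in\Bs(\rd)\cap L_\infty(\rd)$ satisfies
\begin{equation}\label{eq:tame}
\|F(u)\|_{\Bs}\lesssim_{s,p}\|F\|_X^{\|u\|_\infty,\loc}\,(1+\|u\|_\infty)^{[s]}\,\|u\|_{\Bs}.
\end{equation}
If $s>d/p$, then every self-adjoint $u\in\Bs(\rd)$ satisfies
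\begin{equation}\label{eq:CH1}
\|F(u)\|_{\Bs}\lesssim_{s,p}\|F\|_X^{\|u\|_\infty,\loc}\big(1+\|u\|_{\Bs}^{[s]}\big)\|u\|_{\Bs},
\end{equation}
and there are a constant $C=C(s,p)$ and a continuous non-decreasing function $h$ on $\bR_+$, independent of $u$, such that
\begin{equation}\label{eq:CH2}
\|F(u)\|_{\Bs}\le h\big(\|u\|_{\Bs}\big)\|u\|_{\Bs},\qquad
h(t)\lesssim_{s,p}\|F\|_X^{Ct,\loc}\big(1+(2t)^s\big).
\end{equation}
\end{theorem}

The statement of \cite[Theorem 1.3]{CH} consists of \eqref{eq:CH2} and, for $s\notin\bN$, of \eqref{eq:CH1}, with (A) restricted to $1<p<\infty$. Except for case (A) with $s<1$, we deduce Theorem \ref{thm:CH} from the next result, in which the order of smoothness of $F$ need not be an integer.

\begin{theorem}\label{thm:main}
Let $1\le p,q\le\infty$, $0<s<r$ and $r\ge1$. If $F\in_{\loc}B^r_{\infty,1}(\bR)$ and $F(0)=0$, then every self-adjoint $u\in\Bs(\rd)\cap L_\infty(\rd)$ satisfies
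\[
\|F(u)\|_{\Bs}\lesssim_{s,r}\|F\|_{B^r_{\infty,1}}^{\|u\|_\infty,\loc}\,(1+\|u\|_\infty)^{r-1}\,\|u\|_{\Bs}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} applies to symbols that are locally of H\"older class $C^\alpha$ with $\alpha>\max(s,1)$. For $s\ge1$ this is Runst's condition. It also contains \cite[Theorem 1.4]{CH} on Wiener classes, since $\|G\|_{B^m_{\infty,1}}\lesssim\int(1+|\xi|)^m|\hat G(\xi)|\,d\xi$. Finally, \eqref{eq:tame} closes the gap between $s>d/p$ and $s\le d/p$ left open in \cite[Remark 1.5]{CH}.
\end{remark}

Let us describe the proof. A dyadic decomposition of $F$ reduces the problem to a class $\cE$ of symbols bounded by $1$ and with frequencies in $[-1,1]$. For $f\in\cE$, the difference $f(u)-f(v)$ is an integral of products $g_1(u)(u-v)g_2(v)$ in which $g_1,g_2$ \emph{belong to $\cE$ again}. We therefore do not expand $g_1(u)$ and $g_2(v)$ any further, but estimate all the symbols at once. Let $E_j$ be the supremum over $f\in\cE$ of the $L_p$ norm of the part of $f(u)$ above frequency $2^j$. H\"older's inequality bounds $E_{j+3}$ in terms of $u$ and $E_j^{1-1/r}$. The power is less than one, so this term can be absorbed. The argument is the same for every $s>0$.

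The decomposition of $F$ and the formula for $f(u)-f(v)$ are due to Peller \cite{Pe85,Pe90}; see also \cite{Pe06,AP}. We split products as in the usual proof that approximation spaces are algebras (see \cite{GK}). Passing from $L_p\cap L_\infty$ to $L_{rp}$ is the Gagliardo--Nirenberg idea behind Moser's estimates \cite{Moser}. Our contribution is the recursion for $E_j$, which takes the place of the higher-order calculus.

Case (A) with $s<1$ follows, as in \cite{CH}, from the Lipschitz estimate of \cite{PS}. We include a short proof of that estimate from the classical boundedness of triangular truncation. Apart from the latter, we quote only basic facts about $\rd$, noncommutative $L_p$ spaces and scalar Besov spaces.

\medskip
\noindent{\bf Notations.}
We write $\bN=\{0,1,2,\dots\}$ and $\bR_+=(0,\infty)$. The integer part of $s$ is $[s]$, and $r'$ is the exponent conjugate to $r$. Implicit constants may depend on $d$, on the cutoff functions fixed below and on the exponents, but never on $\theta$, $F$, $u$ or a dyadic index. The Fourier transform is $\hat g(\xi)=\int g(y)e^{-\ri\langle y,\xi\rangle}dy$, with inverse $\check g=\cF^{-1}g$.

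\section{Preliminaries}\label{s2}

The material of this section and the next is standard; see \cite{GJP,MSX,Mc}.

\subsection{Quantum Euclidean spaces}
The von Neumann algebra $L_\infty(\rd)$ is generated by the unitaries
\[
(\lt(\xi)g)(\eta)=e^{-\frac{\ri}{2}\langle\xi,\theta\eta\rangle}g(\eta-\xi),\qquad g\in L_2(\bR^d),\quad \xi\in\bR^d.
\]
The operators $\lt(g)=\int g(\xi)\lt(\xi)\,d\xi$ with $g\in\cS(\bR^d)$ form the Schwartz class $\cS(\rd)$, whose dual is $\cS'(\rd)$. The formula $\tau_\theta(\lt(g))=g(0)$ determines a normal semifinite faithful trace, and $L_p(\rd)$ is the associated $L_p$ space. For $1\le p,r\le\infty$ we have
\begin{equation}\label{eq:holder}
\|xz\|_p,\ \|zx\|_p\le\|x\|_{rp}\|z\|_{r'p},\qquad
\|x\|_{rp}\le\|x\|_p^{1/r}\|x\|_\infty^{1/r'},
\end{equation}
where a zeroth power is read as $1$.

The translations $T_y$, $y\in\bR^d$, are the trace-preserving $*$-automorphisms with $T_y\lt(\xi)=e^{\ri\langle y,\xi\rangle}\lt(\xi)$. They are isometries of each $L_p(\rd)$, and $T_y(G(u))=G(T_yu)$ for self-adjoint $u$ and continuous $G$. For bounded $x$, the map $y\mapsto T_yx$ is strongly continuous. Integrals of bounded operators are taken in the weak-$*$ sense. By duality they obey Minkowski's inequality in every $L_p$ norm.

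\subsection{Fourier multipliers on quantum Euclidean spaces}
Fix a smooth real radial function $\phi$ on $\bR^d$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\bN$, let $S_j$ be the multiplier $\lt(g)\mapsto\lt(\phi(2^{-j}\cdot)g)$. With $K_j=2^{jd}\check\phi(2^j\cdot)$, it acts on $L_p(\rd)$ by $S_jx=\int K_j(y)T_{-y}x\,dy$. Put
\[
R_j=I-S_j,\qquad \triangle_0=S_0,\qquad \triangle_j=S_j-S_{j-1}\quad(j\ge1).
\]
These operators commute with translations and are bounded on $L_p(\rd)$, uniformly in $j$ and $p$. Moreover $R_j1=0$, $R_jR_{j+3}=R_{j+3}$, $S_{j+1}\triangle_j=\triangle_j$, and
\begin{equation}\label{eq:R}
R_jx=\int_{\bR^d}\check\phi(y)\,(x-T_{-2^{-j}y}x)\,dy.
\end{equation}

\begin{lemma}\label{lem:LP}
Let $j\in\bN$, $1\le p\le\infty$, $x\in L_p(\rd)$ and $a,w,b\in L_\infty(\rd)$. Then
\begin{enumerate}
\item[\rm(i)] $\|\triangle_j(x-T_yx)\|_p\lesssim2^j|y|\,\|\triangle_jx\|_p$ for all $y\in\bR^d$;
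\item[\rm(ii)] $R_{j+3}\big((S_ja)(S_jw)(S_jb)\big)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $T_yS_j$ has kernel $K_j(\cdot+y)$. Hence (i) follows from $\triangle_j=S_{j+1}\triangle_j$ and
\[
\|K_{j+1}-K_{j+1}(\cdot+y)\|_1\le|y|\,\|\nabla K_{j+1}\|_1\lesssim2^j|y|.
\]
For (ii), let $z=(S_ja)(S_jw)(S_jb)$. Then
\[
T_yz=\iiint\Big(\prod_{i=1}^3K_j(y_i+y)\Big)(T_{-y_1}a)(T_{-y_2}w)(T_{-y_3}b)\,dy_1\,dy_2\,dy_3.
\]
As a function of $y$, the scalar factor has Fourier support in $\{|\xi|\le6\cdot2^j\}$, so convolution with $K_{j+3}$ leaves it unchanged. Thus $S_{j+3}z=z$.
\end{proof}

\section{Besov spaces}\label{s3}

\subsection{Quantum Besov spaces}
The space $\Bs(\rd)$ consists of the $x\in\cS'(\rd)$ for which
\[
\|x\|_{\Bs}:=\big\|(2^{js}\|\triangle_jx\|_p)_{j\in\bN}\big\|_{\ell_q}<\infty.
\]

\begin{lemma}\label{lem:besov}
Let $1\le p,q\le\infty$ and $s>0$. Then
\begin{enumerate}
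\item[\rm(i)] $\|x\|_{\Bs}\sim_s\|x\|_p+\big\|(2^{js}\|R_jx\|_p)_{j\in\bN}\big\|_{\ell_q}$;
\item[\rm(ii)] $\|x\|_\infty\lesssim_{s,p}\|x\|_{\Bs}$ if $s>d/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For one inequality, use $\triangle_0=S_0$ and $\triangle_j=R_{j-1}-R_j$. For the other, use $x=\sum_k\triangle_kx$ and $R_jx=\sum_{k>j}\triangle_kx$, together with Young's convolution inequality for sequences.

(ii) For $x\in L_1(\rd)$ we have $S_jx=\int\phi(2^{-j}\xi)\,\tau_\theta(x\lt(\xi)^*)\,\lt(\xi)\,d\xi$, so $\|S_j\|_{L_1\to L_\infty}\lesssim2^{jd}$. By the Riesz--Thorin theorem, $\|S_j\|_{L_p\to L_\infty}\lesssim2^{jd/p}$. Hence $\|\triangle_jx\|_\infty\lesssim2^{-j(s-d/p)}\|x\|_{\Bs}$ for $x\in\Bs(\rd)$, and we sum over $j$.
\end{proof}

\subsection{Besov spaces of symbols}
Fix a smooth even function $\chi$ on $\bR$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For a continuous function $G$ of at most linear growth and $k\in\bZ$, let
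\[
\dot G_k=\cF^{-1}\big((\chi(2^{-k}\cdot)-\chi(2^{1-k}\cdot))\hat G\big).
\]
Put $G_0=\check\chi*G$ and $G_k=\dot G_k$ for $k\ge1$. The spaces $B^r_{\infty,1}(\bR)$ and $\tilde B^n_{\infty,1}(\bR)$ are defined by the finiteness of
\[
\|G\|_{B^r_{\infty,1}}=\sum_{k\ge0}2^{kr}\|G_k\|_\infty,\qquad
\|G\|_{\tilde B^n_{\infty,1}}=\|G^{(n)}\|_\infty+\sum_{k\in\bZ}2^{kn}\|\dot G_k\|_\infty .
\]
For the second space see \cite[Section 2]{Pe06}; the weight $2^{kn}$ is missing, evidently by a misprint, from the display in \cite[Section 4]{CH}. We use two textbook facts \cite{RS}: for $r>0$ the space $B^r_{\infty,1}(\bR)$ is a Banach algebra up to an equivalent norm, and $C_b^n(\bR)\hookrightarrow B^r_{\infty,1}(\bR)$ when $n>r$.

\section{Perturbation formulas}\label{s4}

In this section we prove two first-order formulas for the difference of functions of two operators.

\subsection{Band-limited symbols}
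Let $\cE$ be the set of functions
\[
f(x)=\int_{[-1,1]}e^{\ri\xi x}\,d\mu(\xi)\qquad\text{with}\qquad\sup_{x\in\bR}|f(x)|\le1,
\]
where $\mu$ is a finite complex measure. No bound on the total variation of $\mu$ is imposed. Note that $x\mapsto e^{\ri tx}$ belongs to $\cE$ for $|t|\le1$.

The next lemma is a version of Peller's formula (\cite{Pe90}; compare \cite[Section 5]{Pe06}), arranged so that all the factors stay in $\cE$.

\begin{lemma}\label{lem:peller}
There is a constant $C_0$ with the following property. For every $f\in\cE$ there are $f_t\in\cE$, $0<|t|<1$, such that for all bounded self-adjoint $u,v$,
\begin{equation}\label{eq:peller}
f(u)-f(v)=C_0\int_{-1}^1\Big(e^{\ri tu}(u-v)f_t(v)+f_t(u)(u-v)e^{\ri tv}\Big)\frac{dt}{\sqrt{|t|}}.
\end{equation}
In particular, for self-adjoint $u,v\in L_\infty(\rd)$ and $1\le p\le\infty$,
\begin{equation}\label{eq:lipE}
\|f(u)-f(v)\|_p\le8C_0\|u-v\|_p.
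\end{equation}
\end{lemma}

\begin{proof}
Start from Duhamel's formula
\[
e^{\ri\xi u}-e^{\ri\xi v}=\ri\int_0^\xi e^{\ri tu}(u-v)e^{\ri(\xi-t)v}\,dt.
\]
For $\xi\ne0$, insert $1=(1-t/\xi)+t/\xi$ and replace $t$ by $\xi-t$ in the second part. This gives
\[
e^{\ri\xi u}-e^{\ri\xi v}=\ri\int_0^\xi\Big(1-\frac t\xi\Big)\Big(e^{\ri tu}(u-v)e^{\ri(\xi-t)v}+e^{\ri(\xi-t)u}(u-v)e^{\ri tv}\Big)dt.
\]
Let $\rho_t(\xi)=1-t/\xi$ if $\xi/t>1$, and $\rho_t(\xi)=0$ otherwise. Integrating against $\mu$ and using Fubini's theorem, we obtain \eqref{eq:peller} with
\[
f_t(x)=\frac{\ri\sgn(t)\sqrt{|t|}}{C_0}\int_{[-1,1]}\rho_t(\xi)\,e^{\ri(\xi-t)x}\,d\mu(\xi).
\]

It remains to check that $f_t\in\cE$. If $\rho_t(\xi)\ne0$, the frequency $\xi-t$ lies between $0$ and $\xi$, hence in $[-1,1]$. The last integral equals $e^{-\ri tx}\,(\cF^{-1}(\chi\rho_t)*f)(x)$. The function $\rho_t$ is Lipschitz, with $0\le\rho_t\le1$ and $\|\rho_t'\|_2^2=1/(3|t|)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
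\[
\|\cF^{-1}(\chi\rho_t)\|_1\lesssim\|\chi\rho_t\|_2+\|(\chi\rho_t)'\|_2\lesssim|t|^{-1/2}.
\]
So $\|f_t\|_\infty\le1$ for a suitable $C_0$ depending only on $\chi$.
\end{proof}

\subsection{Lipschitz symbols}
This subsection is needed only for case (A) with $s<1$. We use Macaev's theorem on triangular truncation in its semifinite form \cite{DDPS} (see also \cite{BGM}). It states that for $1<p<\infty$ there is a constant $c_p$, depending only on $p$, such that
\begin{equation}\label{eq:macaev}
\Big\|\sum_{k,l=1}^n\sgn(k-l)P_kxP_l\Big\|_p\le c_p\|x\|_p
\end{equation}
for all mutually orthogonal projections $P_1,\dots,P_n$ in a semifinite von Neumann algebra and all $x$ in its $L_p$ space. Here $\sgn0=0$.

\begin{lemma}[Potapov--Sukochev \cite{PS}]\label{lem:PS}
Let $1<p<\infty$ and let $G$ be a Lipschitz function on $\bR$. Then for all self-adjoint $u,v\in L_p(\rd)$,
\[
\|G(u)-G(v)\|_p\lesssim_p\|G\|_{\Lip}\|u-v\|_p.
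\]
\end{lemma}

\begin{proof}
We may take $G$ real with $\|G\|_{\Lip}\le1$. Let $\psi_n(x)=\sgn(x)\min(n,[n|x|]/n)$. By the spectral theorem and dominated convergence,
\[
\|G(\psi_n(u))-G(u)\|_p\le\|\psi_n(u)-u\|_p\to0,
\]
and likewise for $v$. So we may assume that $u$ and $v$ have finite spectral decompositions $u=\sum_ka_kP_k$ and $v=\sum_lb_lQ_l$, with $\sum_kP_k=\sum_lQ_l=1$. For any such pair, define
\[
\mathsf H_{u,v}(x)=\sum_{k,l}\sgn(a_k-b_l)P_kxQ_l.
\]
Apply \eqref{eq:macaev} to $\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)$ and the spectral projections of $\left(\begin{smallmatrix}u&0\\0&v\end{smallmatrix}\right)$, listed by increasing eigenvalue. This shows that $\mathsf H_{u,v}$ has norm at most $c_p$ on $L_p(\rd)$.

For real numbers with $|\eta|\le|\delta|$ we have
\[
\eta=\frac12\int_{-|\delta|}^{|\delta|}\sgn(\eta-y)\,dy=\frac12\int_{-1}^1\sgn(\eta-t\delta)\,\sgn(\delta)\,\delta\,dt.
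\]
Take $\eta=G(a_k)-G(b_l)$ and $\delta=a_k-b_l$, multiply by $P_kQ_l$, and sum over $k,l$. The result is
\begin{equation}\label{eq:signs}
G(u)-G(v)=\frac12\int_{-1}^1\mathsf H_{G(u)-tu,\,G(v)-tv}\big(\mathsf H_{u,v}(u-v)\big)\,dt.
\end{equation}
Hence $\|G(u)-G(v)\|_p\le c_p^2\|u-v\|_p$.
\end{proof}

\begin{remark}
Triangular truncation was used for $G=|\cdot|$ by Davies \cite{Davies} and in \cite{DDPS}. The idea of treating the divided difference as the homogeneous multiplier $\eta/\delta$ appears in \cite{PS,CMPS}, and \eqref{eq:signs} is a form of the method of rotations for this multiplier. We do not know whether \eqref{eq:signs} has been recorded before. It does not give the optimal dependence on $p$ found in \cite{CMPS}.
\end{remark}

\section{The recursive inequality}\label{s5}

In this section we prove the nonlinear estimate for symbols in $\cE$. This is the central step of the paper.

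\begin{prop}\label{prop:key}
Let $1\le p,q\le\infty$, $0<s<r$ and $r\ge1$. For every $f\in\cE$ and every self-adjoint $u\in\Bs(\rd)\cap L_\infty(\rd)$,
\[
\|f(u)-f(0)\|_{\Bs}\lesssim_{s,r}(1+\|u\|_\infty)^{r-1}\|u\|_{\Bs}.
\]
\end{prop}

\begin{proof}
For $j\in\bN$ put
\[
E_j=\sup_{f\in\cE}\|R_jf(u)\|_p,\qquad D_j=\sum_{k=0}^j2^{k-j}\|\triangle_ku\|_{rp}.
\]
By \eqref{eq:lipE} with $v=0$, we have $\|f(u)-f(0)\|_p\lesssim\|u\|_p$. Since $R_j1=0$, it follows that $E_j\lesssim\|u\|_p<\infty$. By Lemma \ref{lem:besov}(i), it suffices to bound the $\ell_q$ norm of $(2^{js}E_j)_j$.

\medskip
\textbf{Step 1.} We claim that
\begin{equation}\label{eq:rec}
E_{j+3}\lesssim\|R_ju\|_p+D_jE_j^{1/r'},\qquad j\in\bN.
\end{equation}
Fix $j$ and $y\in\bR^d$, and let $v_y=T_{-2^{-j}y}u$ and $w=u-v_y$. By the triangle inequality and Lemma \ref{lem:LP}(i),
\begin{equation}\label{eq:w}
\|R_jw\|_p\le2\|R_ju\|_p,\qquad
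\|S_jw\|_{rp}\le\sum_{k=0}^j\|\triangle_kw\|_{rp}\lesssim|y|D_j.
\end{equation}
Let $a=g_1(u)$ and $b=g_2(v_y)$, where $g_1,g_2\in\cE$. Both are contractions, and $b$ is a translate of $g_2(u)$. Hence $\|R_ja\|_p$ and $\|R_jb\|_p$ are at most $E_j$, and \eqref{eq:holder} gives
\begin{equation}\label{eq:ab}
\|R_ja\|_{r'p}+\|R_jb\|_{r'p}\lesssim E_j^{1/r'}.
\end{equation}
Now write
\[
awb=a(R_jw)b+(R_ja)(S_jw)b+(S_ja)(S_jw)(R_jb)+(S_ja)(S_jw)(S_jb).
\]
By Lemma \ref{lem:LP}(ii), $R_{j+3}$ annihilates the last term. We estimate the other three by H\"older's inequality, \eqref{eq:w} and \eqref{eq:ab}, and get
\[
\|R_{j+3}(awb)\|_p\lesssim\|R_ju\|_p+|y|D_jE_j^{1/r'}.
\]
For $f\in\cE$, Lemma \ref{lem:peller} expresses $f(u)-f(v_y)$ as an integral of such products $awb$, with total weight $8C_0$. So the same bound holds for $\|R_{j+3}(f(u)-f(v_y))\|_p$. Finally, $R_{j+3}=R_jR_{j+3}$ and \eqref{eq:R} give
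\[
R_{j+3}f(u)=\int_{\bR^d}\check\phi(y)\,R_{j+3}\big(f(u)-f(v_y)\big)\,dy.
\]
Since $(1+|y|)\check\phi(y)$ is integrable, \eqref{eq:rec} follows.

\medskip
\textbf{Step 2.} We estimate $D_j$. Let $\beta_k=2^{ks}\|\triangle_ku\|_p$. By \eqref{eq:holder} and $\|\triangle_ku\|_\infty\lesssim\|u\|_\infty$,
\[
2^{js/r}D_j\lesssim\|u\|_\infty^{1/r'}\sum_{k=0}^j2^{-(j-k)(1-s/r)}\beta_k^{1/r}.
\]
Since $s<r$, the sum is a convolution with a summable sequence. Taking $\ell_{rq}$ norms and then $r$th powers, we obtain
\begin{equation}\label{eq:D}
\big\|(2^{js}D_j^r)_j\big\|_{\ell_q}\lesssim\|u\|_\infty^{r-1}\|u\|_{\Bs}.
\end{equation}

\medskip
\textbf{Step 3.} For every $\varepsilon>0$, Young's inequality gives $D_jE_j^{1/r'}\le\varepsilon E_j+C_{\varepsilon,r}D_j^r$; this is trivial if $r=1$. Choosing $\varepsilon$ small in terms of $s$, we deduce from \eqref{eq:rec} that
\[
2^{(j+3)s}E_{j+3}\le\tfrac12\,2^{js}E_j+C\,2^{js}\big(\|R_ju\|_p+D_j^r\big).
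\]
Let $N_J$ be the $\ell_q$ norm of the finite sequence $(2^{js}E_j)_{0\le j\le J}$. Using $E_0,E_1,E_2\lesssim\|u\|_p$, Lemma \ref{lem:besov}(i) and \eqref{eq:D}, we find
\[
N_J\le\tfrac12N_J+C(1+\|u\|_\infty)^{r-1}\|u\|_{\Bs},
\]
with $C$ independent of $J$. As $N_J$ is finite, we may subtract $\frac12N_J$ and let $J\to\infty$.
\end{proof}

\section{Proof of the main results}\label{s6}

Throughout, $G$ denotes a function in the relevant symbol space which agrees with $F$ on $[-\|u\|_\infty,\|u\|_\infty]$. Thus $G(0)=0$ and $G(u)=F(u)$. It is enough to prove Theorem \ref{thm:main} and \eqref{eq:tame} with the norm of $G$ in place of the local norm of $F$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $\chi(\cdot/L)$, $L\ge1$, are uniformly bounded in the algebra $B^r_{\infty,1}(\bR)$. So we may assume that $G$ has compact support. Then each $\widehat{G_k}$ is continuous and supported in $[-2^{k+1},2^{k+1}]$. Hence $G_k=\|G_k\|_\infty\,g_k(2^{k+1}\cdot)$ for some $g_k\in\cE$. Since $G=\sum_{k\ge0}(G_k-G_k(0))$ uniformly, Proposition \ref{prop:key} applied to the elements $2^{k+1}u$ gives
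\begin{align*}
\|G(u)\|_{\Bs}
&\lesssim\sum_{k\ge0}\|G_k\|_\infty\big(1+2^{k+1}\|u\|_\infty\big)^{r-1}2^{k+1}\|u\|_{\Bs}\\
&\lesssim\|G\|_{B^r_{\infty,1}}(1+\|u\|_\infty)^{r-1}\|u\|_{\Bs}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
We first prove \eqref{eq:tame}.

\medskip
\textbf{Case (A), $s\ge1$.} Apply Theorem \ref{thm:main} with $r=(s+m)/2$. Then $r>s\ge1$, $C_b^m(\bR)\hookrightarrow B^r_{\infty,1}(\bR)$ and $r-1<[s]$.

\medskip
\textbf{Case (A), $s<1$.} Here $1<p<\infty$. Define $v_y$ and $D_j$ as in Section \ref{s5}, with $r=1$. By \eqref{eq:R}, Lemma \ref{lem:PS} and \eqref{eq:w},
\[
\|R_jG(u)\|_p\lesssim\|G\|_{\Lip}\int_{\bR^d}|\check\phi(y)|\,\|u-v_y\|_p\,dy
\lesssim\|G\|_{\Lip}\big(\|R_ju\|_p+D_j\big).
\]
Also $\|G(u)\|_p\le\|G\|_{\Lip}\|u\|_p$. Lemma \ref{lem:besov}(i) and \eqref{eq:D} now give
\begin{equation}\label{eq:small}
\|G(u)\|_{\Bs}\lesssim\|G\|_{\Lip}\|u\|_{\Bs}.
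\end{equation}

\medskip
\textbf{Case (B).} We apply Theorem \ref{thm:main} with $r=m$. Since $G$ may be unbounded, we first rescale it and cut off its low-frequency part. Let $L$ be the least power of $2$ with $L\ge1+\|u\|_\infty$, and put $H=L^{-1}G(L\,\cdot)$. Then $\|H\|_{\tilde B^n_{\infty,1}}=L^{n-1}\|G\|_{\tilde B^n_{\infty,1}}$ for $n=1,m$, so $\|H\|_X\le L^{[s]}\|G\|_X$. Since $H(0)=0$, the function $H_0=\check\chi*H$ satisfies
\[
|H_0(0)|\lesssim\|H'\|_\infty,\qquad
\|H_0^{(n)}\|_\infty\le\|\check\chi^{(n-1)}\|_1\|H'\|_\infty\quad(n\ge1).
\]
Hence the function $\tilde H=\chi H_0+\sum_{k\ge1}H_k$, which equals $H$ on $[-1,1]$, satisfies
\[
\|\tilde H\|_{B^m_{\infty,1}}\lesssim\|\chi H_0\|_{C_b^{m+1}}+\sum_{k\ge1}2^{km}\|H_k\|_\infty\lesssim\|H\|_X.
\]
Now $\|u/L\|_\infty\le1$ and $G(u)=L\tilde H(u/L)$. So Theorem \ref{thm:main} gives $\|G(u)\|_{\Bs}\lesssim L^{[s]}\|G\|_X\|u\|_{\Bs}$. As $L\le2(1+\|u\|_\infty)$, this completes the proof of \eqref{eq:tame}.

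\medskip
Finally, let $s>d/p$. By Lemma \ref{lem:besov}(ii), $\|u\|_\infty\le C_1\|u\|_{\Bs}$, so \eqref{eq:tame} implies \eqref{eq:CH1}. The function $\nu(t)=\|F\|_X^{C_1t,\loc}$ is finite and non-decreasing. Therefore
\[
h(t)=C_2(1+t^s)\int_1^2\nu(\sigma t)\,d\sigma=C_2(1+t^s)\,\frac1t\int_t^{2t}\nu(\sigma)\,d\sigma
\]
is non-decreasing and continuous, and the average lies between $\nu(t)$ and $\nu(2t)$. Since $1+t^{[s]}\le2(1+t^s)$, \eqref{eq:CH1} yields \eqref{eq:CH2} with $C=2C_1$, provided that $C_2=C_2(s,p)$ is large enough. The function $h$ is strictly positive unless $F$ vanishes near $0$, in which case the bound in \eqref{eq:CH2} forces $h$ to vanish for small $t$.
\end{proof}

\begin{remark}
The global estimates for $0<s<1$ in \cite[Theorem 1.1]{CH} follow as well. For $p=\infty$ the element $u$ is bounded, and case (B) applies. For $p<\infty$, the proof of \eqref{eq:small} uses only a Lipschitz estimate in $L_p$, and not the boundedness of $u$. For Lipschitz $G$ and $1<p<\infty$, that estimate is Lemma \ref{lem:PS}. For $G\in\tilde B^1_{\infty,1}(\bR)$ it is Peller's estimate. The latter follows for bounded $u,v$ from \eqref{eq:lipE}, by the rescaling and dyadic summation above, and extends to $u,v\in L_p(\rd)$ by the approximation in the proof of Lemma \ref{lem:PS}.
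\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} A. B. Aleksandrov and V. V. Peller, \emph{Operator H\"older--Zygmund functions}, Adv. Math. 224 (2010), 910--966.

\bibitem{BGM} E. Berkson, T. A. Gillespie and P. S. Muhly, \emph{A generalization of Macaev's theorem to non-commutative $L^p$-spaces}, Integral Equations Operator Theory 10 (1987), 164--186.

\bibitem{CMPS} M. Caspers, S. Montgomery-Smith, D. Potapov and F. Sukochev, \emph{The best constants for operator Lipschitz functions on Schatten classes}, J. Funct. Anal. 267 (2014), 3557--3579.

\bibitem{CH} D. Chen and G. Hong, \emph{The nonlinear estimates on quantum Besov spaces}, arXiv:2601.11934 (2026).

\bibitem{Davies} E. B. Davies, \emph{Lipschitz continuity of functions of operators in the Schatten classes}, J. London Math. Soc. (2) 37 (1988), 148--157.

\bibitem{DHLL} Q. Deng, G. Hong, P. Li and Y. Long, \emph{Limits of Besov norms on quantum Euclidean spaces}, arXiv:2610.26463 (2026).

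\bibitem{DDPS} P. G. Dodds, T. K. Dodds, B. de Pagter and F. A. Sukochev, \emph{Lipschitz continuity of the absolute value and Riesz projections in symmetric operator spaces}, J. Funct. Anal. 148 (1997), 28--69.

\bibitem{GJP} A. M. Gonz\'alez-P\'erez, M. Junge and J. Parcet, \emph{Singular integrals in quantum Euclidean spaces}, Mem. Amer. Math. Soc. 272 (2021), no. 1334.

\bibitem{GK} K. Gr\"ochenig and A. Klotz, \emph{Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices}, Constr. Approx. 32 (2010), 429--466.

\bibitem{Mc} E. McDonald, \emph{Nonlinear partial differential equations on noncommutative Euclidean spaces}, J. Evol. Equ. 24 (2024); arXiv:2301.08306.

\bibitem{MRST} E. McDonald, M. Ruzhansky, S. Shaimardan and K. Tulenov, \emph{Fujita exponents on quantum Euclidean spaces}, arXiv:2601.16053 (2026).

\bibitem{MSX} E. McDonald, F. Sukochev and X. Xiong, \emph{Quantum differentiability on noncommutative Euclidean spaces}, Comm. Math. Phys. 379 (2020), 491--542.

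\bibitem{Meyer} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.

\bibitem{Moser} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 265--315.

\bibitem{Peetre} J. Peetre, \emph{Interpolation of Lipschitz operators and metric spaces}, Mathematica (Cluj) 12 (1970), 325--334.

\bibitem{Pe85} V. V. Peller, \emph{Hankel operators in the perturbation theory of unitary and self-adjoint operators}, Funct. Anal. Appl. 19 (1985), 111--123.

\bibitem{Pe90} V. V. Peller, \emph{Hankel operators in the perturbation theory of unbounded self-adjoint operators}, in: Analysis and Partial Differential Equations, Lecture Notes in Pure and Appl. Math. 122, Dekker, New York, 1990, 529--544.

\bibitem{Pe06} V. V. Peller, \emph{Multiple operator integrals and higher operator derivatives}, J. Funct. Anal. 233 (2006), 515--544.

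\bibitem{PSS} D. Potapov, A. Skripka and F. Sukochev, \emph{Spectral shift function of higher order}, Invent. Math. 193 (2013), 501--538.

\bibitem{PS} D. Potapov and F. Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. 207 (2011), 375--389.

\bibitem{Runst} T. Runst, \emph{Mapping properties of non-linear operators in spaces of Triebel--Lizorkin and Besov type}, Anal. Math. 12 (1986), 313--346.

\bibitem{RS} T. Runst and W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, Berlin, 1996.

\bibitem{Tartar} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972), 469--489.

\end{thebibliography}

\end{document}
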